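\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{notationassumptions}[theorem]{Notation and Assumptions}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\ord}{ord}
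\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title[Definability in weakly $q$-bounded fields]{Definability and undecidability over algebraic extensions of function fields with bounded ramification or bounded relative degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bK$ be an algebraic extension of $\F_p(t)$ and let $q\ne p$ be a prime. Suppose that, for every place of $\bK$, the value group is not $q$-divisible \emph{or} the residue field has an extension of degree $q$. We show that $\F_p[u]$ and its integral closure in $\bK$ are first-order definable for every non-constant $u$, by formulas depending only on $p$ and $q$, and that the theory of $\bK$ is undecidable. Shlapentokh and Springer required both local conditions, and a further hypothesis for undecidability. Our theorem applies to many fields with trivial Brauer group, where their norm equations give no information. Examples are the maximal pro-$\ell$ extensions of $\Fbar(t)$ and the maximal unramified extension of any function field of one variable over $\Fbar$. In place of the Hasse Norm Principle we use Selmer groups of dihedral twists of an elliptic curve and the Gross--Zagier--Zhang formula over function fields.
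\end{abstract}
\maketitle

\section{Introduction}

Let $\bK$ be an algebraic extension of $\F_p(t)$, possibly of infinite degree. For $u\in\bK$, write $\OO_{\bK,u}$ for the integral closure of $\F_p[u]$ in $\bK$.

\begin{questions}
We work in the first-order language of rings, with $u$ non-constant.
\begin{enumerate}
\item Is $\OO_{\bK,u}$ definable in $\bK$? Is $\F_p[u]$?
\item Are the theories of $\bK$ and $\OO_{\bK,u}$ undecidable?
\end{enumerate}
\end{questions}

Some hypothesis is needed, since $\bK$ could be algebraically closed. Shlapentokh and Springer \cite{SS} study fields that are \emph{$q$-bounded} for a prime $q\neq p$. This means that, below each place of $\bK$, the powers of $q$ dividing the ramification degrees and the powers of $q$ dividing the relative degrees are both bounded. For such fields they define $\OO_{\bK,u}$ for infinitely many $u$. When the constant field is infinite, they also define $\F_p[u]$ and prove undecidability.

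Their method needs both bounds. If either one fails at a place, then the local Brauer group has no $q$-torsion, and norm equations of degree $q$ cannot detect that place. In particular, the method does not apply to any field containing $\Fbar$. We prove that either bound alone is enough.

\begin{definition}[Weak $q$-boundedness]\label{def:weak}
A place $v$ of $\bK$ is \emph{weakly $q$-bounded} if at least one of the quantities
\[
\ord_q e(v_{|K}/v_{|\F_p(t)}),\qquad \ord_q f(v_{|K}/v_{|\F_p(t)})
\]
is bounded as $K$ ranges over the finite extensions of $\F_p(t)$ in $\bK$.

Let $\calQ$ be a finite set of primes different from $p$. The field $\bK$ is \emph{weakly $\calQ$-bounded} if every prime of every such $K$ lies below at least one place of $\bK$ that is weakly $q$-bounded for some $q\in\calQ$.
\end{definition}

Thus $v$ is weakly $q$-bounded exactly when the henselization of $\bK$ at $v$ has some finite extension of degree divisible by $q$. Our main result is the following.

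\begin{theorem}[Theorems~\ref{thm:integral}, \ref{thm:finite} and \ref{thm:poly}]\label{thm:main}
Fix $p$ and $\calQ$. The following hold for every weakly $\calQ$-bounded algebraic extension $\bK$ of $\F_p(t)$, with formulas that depend only on $p$ and $\calQ$.
\begin{enumerate}[(a)]
\item One formula defines $\OO_{\bK,u}$ for all $u\in\bK$, with $u$ as its only parameter.
\item One formula defines $\F_p[u]$ for all non-constant $u\in\bK$, with $u$ as its only parameter.
\item The finite subsets of $\bK$ form a definable family.
\item The first-order theories of $\bK$ and of $\OO_{\bK,u}$, for $u$ non-constant, are undecidable.
\end{enumerate}
\end{theorem}

The introduction of \cite{SS} concentrates on Galois extensions whose finite subextensions have degrees of bounded order at $q$. We can drop both the Galois hypothesis and the hypothesis on constants, and we can measure degrees over $\Fbar(t)$.

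\begin{corollary}[Proposition~\ref{prop:global}]\label{cor:global}
Suppose that, for some prime $q\neq p$, the numbers $\ord_q[K\Fbar:\Fbar(t)]$ are bounded as $K$ ranges over the finite extensions of $\F_p(t)$ in $\bK$. Then the conclusions of Theorem~\ref{thm:main} hold for $\bK$.
\end{corollary}

The proof also gives a result about a single prime. It assumes nothing about residue fields or about the other primes.

\begin{theorem}[Section~\ref{sec:val}]\label{thm:val}
Let $\bK$ be a Galois extension of a global function field $K$, and let $\pp$ be a prime of $K$. If the ramification degree of $\pp$ in $\bK$ has finite order at some prime $q\ne p$, then the integral closure $\OO_{\pp,\bK}$ of the valuation ring of $\pp$ is definable in $\bK$ with parameters. If the ramification degree is finite, then $\OO_{\pp,\bK}$ is existentially definable.
\end{theorem}

We do not treat $q=p$. In particular, we leave open whether Theorem~\ref{thm:main} holds whenever all henselizations of $\bK$ have proper separable extensions of bounded degree.

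Section~\ref{sec:history} reviews earlier work, and Section~\ref{sec:weak} gives basic facts and examples. In Section~\ref{sec:twists} we introduce the diophantine condition that replaces norm equations and find its local obstruction. Section~\ref{sec:selmer}, the core of the paper, gives a sufficient condition for its global solubility. We then define valuation rings in Section~\ref{sec:val}, rings of integral functions in Section~\ref{sec:integral}, and finite sets and polynomial rings in Section~\ref{sec:poly}.

\subsection{The role of elliptic curves}
Let $E$ be a Tate curve over a complete field $H$, with $E[q]$ rational, and let $s\in H^\times$ not be a $q$-th power. There is a torsor under $E$ which has a point over a finite extension of $H$ only if $s$ becomes a $q$-th power there. Ask for an element $d$ such that this torsor has a point over each of the fields $H(\sqrt[q]{dc^i})$, $0\le i<q$. If $c\equiv s^{\pm1}$ modulo $q$-th powers, there is no such $d$. This obstruction uses only that $H^\times$ is not $q$-divisible.

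The main work is to find $d$ over a global field when the obstruction is absent. We choose $d$ so that $q$ Selmer groups become one-dimensional at once, each generated by a prescribed class. We then show that these classes come from points. To avoid assuming that Tate--Shafarevich groups are finite, we arrange that each class generates the $q$-part of a large component group at one prime. This forces the relevant $L$-function to have a simple zero, and a theorem of Qiu \cite{Qiu} supplies a Heegner point.

\begin{notationassumptions}
The following conventions hold throughout.
\begin{itemize}
\item The letters $p$ and $q$ denote distinct primes, and $\bK$ is an algebraic extension of $\F_p(t)$. A \emph{global subfield} of $\bK$ is a finite extension of $\F_p(t)$ inside $\bK$.
\item A \emph{place} is a non-trivial valuation, up to equivalence. Places of global fields are also called primes. The completion at $v$ is $\bK_v$.
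\item An element $x\neq0$ is a \emph{$q$-th power at $v$} if it is a $q$-th power in $\bK_v$. Equivalently, $v(x/y^q-1)>0$ for some $y\in\bK^\times$.
\item The absolute Galois group of a field $H$ is $G_H$. For an elliptic curve $E/H$, the Kummer map is $\delta:E(H)\to H^1(H,E[q])$.
\end{itemize}
We use freely the Chebotarev Density Theorem \cite{FJ}, class field theory and local duality \cite{ADT}, and the \'etale cohomology of curves \cite{EC}.
\end{notationassumptions}

\section{Earlier work on definability and decidability}\label{sec:history}

J.~Robinson \cite{JR59} used quadratic forms to define rings of integers in number fields. Rumely \cite{Rumely} used norm forms to give uniform definitions of valuation rings in global fields and of polynomial rings in global function fields. Shlapentokh \cite{Sh18} introduced $q$-boundedness in order to carry the method of norm equations to infinite extensions of $\Q$. In positive characteristic, Mart\'inez-Ranero, Salcedo and Utreras \cite{MRSU} adapted that method and proved the undecidability of certain fields $\F_{p^a}(t^{r^{-\infty}})$. Certain composita of Kummer extensions are studied in \cite{MRU}.

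Function fields of positive characteristic, including those over $\Fbar$, have undecidable first-order theory by work of Eisentr\"ager and Shlapentokh; see \cite{ES}. Very recently Fehm \cite{Fehm}, relying on a companion paper, gave an existential definition of $\Fbar[t]$ in $\Fbar(t)$. That argument follows ideas of Kozachinskiy, Pasten and Vidaux, and detects poles by means of curves with isotrivial Jacobians, whose Tate--Shafarevich groups are known to be finite. Its introduction also describes related work of Pasten and Vidaux on global function fields. These results concern function fields, whereas our fields may have infinite degree over $\Fbar(t)$ and may have divisible value groups.

Several ideas below have other sources. Finding rational points by shrinking the Selmer groups of several twists at once is Swinnerton-Dyer's method. It was applied to Kummer varieties in \cite{SSD,HS}, assuming finiteness of Tate--Shafarevich groups. Our handling of dihedral twists, local conditions and silent primes follows Mazur and Rubin \cite{MR07,MR18}. Filling out a ball by sums, with the help of the Weil bound, is a device from \cite{Poonen,CDLM}. The coding of finite sets by divisibility goes back to G\"odel and to J.~Robinson \cite{JR62}.

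\subsection{The results of Shlapentokh and Springer}
Every $q$-bounded field is weakly $\{q\}$-bounded. For a $q$-bounded field, \cite{SS} defines $\OO_{\bK,u}$ when the poles of $u$ are uniformly $q$-bounded. It proves undecidability when the constant field is infinite or when some prime has only finitely many factors in $\bK$. Theorem~\ref{thm:main} needs none of these additional hypotheses. The more important difference is that it applies to fields that are not $q$-bounded for any $q$.

\section{Weakly $q$-bounded fields}\label{sec:weak}

For $\pi\in\bK^\times$, put
\[
\Delta_\bK(\pi)=\{v : v(\pi)<0 \text{ and $\pi$ is not a $q$-th power at } v\}.
\]

\begin{lemma}\label{le:pi}
Let $v$ be a weakly $q$-bounded place of $\bK$, let $k$ be a finite field containing $\mu_q$, and let $v'$ extend $v$ to $\bK k$. Then $v'\in\Delta_{\bK k}(\pi)$ for some $\pi$.
\end{lemma}
\begin{proof}
If the ramification degrees have bounded order at $q$, then the value group of $v'$ is not $q$-divisible. If the relative degrees have bounded order at $q$, then the residue field of $v'$ contains $\mu_q$ but not $\mu_{q^\infty}$, so it contains a non-$q$-th power. In both cases some element is not a $q$-th power at $v'$. Multiply it by a $q$-th power with a sufficiently large pole.
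\end{proof}

\begin{lemma}\label{le:compact}
Let $K$ be a global subfield of $\bK$ containing $\pi$, and let $S$ be a set of primes of $K$. If every place in $\Delta_\bK(\pi)$ lies over $S$, then the same is true of $\Delta_{K'}(\pi)$ for some global subfield $K'\supseteq K$.
\end{lemma}
\begin{proof}
The primes in $\Delta_{K'}(\pi)$ that do not lie over $S$ form an inverse system of finite sets. A point of its limit would be a place in $\Delta_\bK(\pi)$ not lying over $S$. Hence one of the sets is empty.
\end{proof}

\begin{proposition}\label{prop:global}
A field satisfying the hypothesis of Corollary~\ref{cor:global} is weakly $\{q\}$-bounded.
\end{proposition}
\begin{proof}
Let $\pp$ be a prime of a global subfield $K$. After enlarging $K$ and extending $\pp$, we may assume that $[K'\Fbar:K\Fbar]$ is prime to $q$ for every global subfield $K'\supseteq K$. This degree is the sum of the ramification degrees in any geometric fibre. Therefore the finite set of primes $\pp'$ of $K'$ over $\pp$ with $q\nmid e(\pp'/\pp)$ is non-empty. A point of the inverse limit of these sets is a weakly $q$-bounded place over $\pp$.
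\end{proof}

For a suitable $q$, the proposition applies to the maximal pro-$\ell$ extension of $\Fbar(t)$ for any prime $\ell$, and to the compositum of all extensions of $\Fbar(t)$ of degree at most $n$. The maximal unramified extension of a finite extension of $\Fbar(t)$ satisfies Definition~\ref{def:weak} directly. The perfect closures of these fields are further examples. All of them have algebraically closed residue fields, so none is $q$-bounded. At the other extreme, a field whose residue fields are all finite is weakly $\{q\}$-bounded however much it ramifies.

\section{Definability and twists of an elliptic curve}\label{sec:twists}

\subsection{The fixed data}\label{ssec:data}
The choices in this subsection depend only on $p$ and $q$.

Fix a prime $m\nmid p\,|\SL_2(\F_q)|$ such that $q$ has odd order modulo $m$. Any prime factor of $(q^\ell-1)/(q-1)$, for a large prime $\ell$, will do. Put
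\[
\Lambda=\Z_q[\mu_{qm}],\qquad \lambda=\zeta_q-1,\qquad \F=\Lambda/\lambda=\F_q(\mu_m).
\]
The ring $\Lambda$ is a discrete valuation ring with uniformizer $\lambda$. Identify $\mu_{qm}(\Fbar)$ with $\mu_{qm}(\Lambda)$. For a field $H\supseteq\F_p(\mu_{qm})$ and $d\in H^\times$, let $\chi_d:G_H\to\Lambda^\times$ be the Kummer character of $\sqrt[q]{d}$. Write $\bar\chi_d=(\chi_d-1)/\lambda \bmod\lambda$ for the corresponding additive character.

Let $s$ be a coordinate on ${\mathbb P}^1$, and put
\[
h=s+s^{-1}-1,\qquad\text{so that}\qquad (s-1)^2=(h-1)s.
\]
For a non-constant $j\in\Fbar(h)$, consider the elliptic curve
\[
E:\quad y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}
\]
with invariant $j$. It has good reduction where $j\ne0,1728,\infty$, split multiplicative reduction at the poles of $j$, and potentially good reduction elsewhere. We choose $j$ so that
\begin{itemize}
\item $j$ has poles of order exactly $q^7$ at $h=\infty$ and at $h=1$;
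\item if $p$ is odd, then $j\neq 0,1728,\infty$ at $h=-3$, which is the image of $s=-1$;
\item $G_{\Fbar(s)}$ acts on $E[q]$ through the full group $\SL_2(\F_q)$.
\end{itemize}
For an indeterminate $j$ the Galois group of $E[q]$ is $\SL_2(\F_q)$, by Igusa's theorem \cite{Igusa}. The last condition therefore holds on a separable Hilbert subset of $\Fbar(h)$. Such a subset is dense with respect to any finite set of valuations \cite{FJ,Geyer}, so $j$ exists.

Choose $\beta_0,\dots,\beta_{q-1}\in\Fbar^\times$ such that the $2q$ elements $\beta_i^{\pm1}$ are distinct. Let $\psi_i$ be the Kummer character of $\sqrt[m]{f_i}$, where
\[
f_i=\frac{s-\beta_i}{1-\beta_is},\qquad\text{so that}\qquad f_i(s^{-1})=f_i(s)^{-1}.
\]
Put $V_i=E[q]\otimes\F(\psi_i)$. The $f_i$ are independent modulo $m$-th powers. Hence $E[q]$ and the $\psi_i$ together give a surjection of $G_{\Fbar(s)}$ onto
\[
\Gamma=\SL_2(\F_q)\times(\mu_m)^q .
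\]
Let $B\subset{\mathbb P}^1$ consist of the $\beta_i^{\pm1}$, the zeros of $h$, and the points where $j\in\{0,1728,\infty\}$. This set contains $0,1,\infty$ and is stable under $s\mapsto s^{-1}$. Put $A={\mathbb P}^1\setminus B$.

Over the completion of $\Fbar(s)$ at $x\in\{0,1,\infty\}$, the $\psi_i$ are trivial, and $E$ is a Tate curve whose parameter is a $q^2$-th power. So $E[q^2]$ is rational there. Let $C_x\subset E[q]$ be the image of $\mu_q$ under the Tate uniformization. Choose points $\varepsilon_x\in E[q]$ with
\[
\varepsilon_0\notin C_0,\qquad \varepsilon_\infty\notin C_\infty,\qquad 0\neq\varepsilon_1\in C_1 .
\]

\begin{lemma}\label{le:alpha}
There is a class $\alpha_i\in H^1(A,V_i)$ whose localization is $\bar\chi_s\varepsilon_x$ at $x=0,\infty$, is $\bar\chi_{s-1}\varepsilon_1$ at $x=1$, and is zero at all other points of $B$.
\end{lemma}
\begin{proof}
Over $\Fbar$, the cokernel of localization at $B$ embeds in $H^2_c(A,V_i)$. This group vanishes because $V_i$ has no non-zero coinvariants.
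\end{proof}

Now fix a finite field $k\supseteq\F_p(\mu_{q^2m})$ with the following properties. Each holds once $k$ is sufficiently large.
\begin{itemize}
\item The points of $B$, the function $j$ and the classes $\alpha_i$ are defined over $k$. The local statements in and just before Lemma~\ref{le:alpha} hold over the completions of $k(s)$.
\item We have $|k|>2q$, and $k^\times$ contains a $q$-th power $\beta\neq\pm1$, which we fix.
\item For every finite field $\kappa\supseteq k$ and every $b\in\kappa^\times$ there is $\tau\in\kappa$ such that
\begin{equation}\label{eq:weil}
1+b\tau^q\ \text{ and }\ 1+b(\tau+1)^q\ \text{ are non-zero $q$-th powers in $\kappa$.}
\end{equation}
\end{itemize}
For the last property, note that the two polynomials in $\tau$ are separable, distinct, and have the same leading term. So each has a simple root that is not a root of the other. Adjoining their $q$-th roots therefore gives a geometrically irreducible curve of bounded genus, and the Weil bound applies.

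\subsection{Soluble pairs}

\begin{definition}\label{def:soluble}
Let $H$ be a field containing $k$. For $\rho,h\in H$ with $h\neq0$, put $h'=\rho(h-1)/h^2$. The pair $(\rho,h)$ is \emph{soluble} over $H$ if there are $s,c\in\overline H$ with $s\notin B$ and
\begin{equation}\label{eq:sc}
s+s^{-1}=h+1,\qquad c+c^{-1}=h'+\beta+\beta^{-1},
\end{equation}
and an element $d\in H(s,c)^\times$, with the following property. For each $0\le i<q$, the pullback $\alpha_i(s)$, restricted to the field
\[
M_i=H\bigl(s,\,c,\,\sqrt[m]{f_i(s)},\,\sqrt[q]{dc^i}\,\bigr),
\]
lies in $\delta(E(M_i))\otimes\F$. Here $E$ denotes the fibre at $s$.
\end{definition}

\begin{lemma}\label{le:existential}
One existential formula with coefficients in $k$ defines the soluble pairs in every field containing $k$.
\end{lemma}
\begin{proof}
On the cover $z^m=f_i$ of $A$, the sheaf $V_i$ is a sum of copies of $E[q]$. The components of $\alpha_i$ define finitely many torsors under $E$ over this cover, and these are fixed varieties over $k$. The condition on $\alpha_i(s)$ says that their fibres have $M_i$-points. The degrees $[M_i:H]$ are bounded, so solubility is a first-order condition. It is preserved under field extensions. By the \L o\'s--Tarski theorem it is existential.
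\end{proof}

\begin{proposition}\label{prop:obstruction}
Suppose that $k\subset\bK$ and $v\in\Delta_\bK(\pi)$. If $h/\pi\equiv1$ and $\rho/\pi^2\equiv1$ at $v$, then $(\rho,h)$ is not soluble over $\bK$.
\end{proposition}
\begin{proof}
We show that the pair is not soluble over $\bK_v$. We have $h'/\pi\equiv1$. By Hensel's Lemma, $s$ and $c$ lie in $\bK_v$, and each is $\pi^{\pm1}$ times a principal unit. So they generate the same subgroup $\langle s\rangle$ of order $q$ in $\bK_v^\times/\bK_v^{\times q}$. Given $d$, we can therefore choose $i$ such that the class of $dc^i$ is trivial or lies outside $\langle s\rangle$. By Kummer theory, $s$ is not a $q$-th power in $H=\bK_v(\sqrt[q]{dc^i})$.

Since $v(s)\neq0$, the field $H$ contains the completion of $k(s)$ at $x=0$ or $x=\infty$. Hence $M_i=H$, and $\alpha_i(s)=\bar\chi_s\varepsilon_x$ has non-zero image in $H^1(H,E[q]/C_x)\otimes\F$. On the other hand, the Tate uniformization $H^\times\to E(H)$ is onto, so $\delta(E(H))$ lies in the image of $H^1(H,C_x)$. Thus $\alpha_i(s)\notin\delta(E(H))\otimes\F$.
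\end{proof}

\section{Selmer groups and solubility over global function fields}\label{sec:selmer}

Let $K\supseteq k$ be a global function field, and let $\rho,h\in K$ with $h$ non-constant. Define $s$ and $c$ by \eqref{eq:sc}, and put $L=K(s,c)$. We regard $k(s)$ as a subfield of $L$.

\begin{theorem}\label{thm:soluble}
Suppose that $K$ has a prime $\pp$ for which the following hold.
\begin{enumerate}[(W1)]
\item The degree of $\pp$ is not divisible by $q^2$, and $\ord_\pp(h-1)=1$.
\item The function $h'$ is regular at $\pp$. The polynomial $X^2-(h'+\beta+\beta^{-1})X+1$ is irreducible modulo $\pp$, and its roots are $q$-th powers in the quadratic extension of the residue field.
\item At every pole of $\rho$ other than $\pp$, we have $\ord h<\ord\rho$.
\item The map $G_L\to\Gamma$ is onto.
\end{enumerate}
Then $(\rho,h)$ is soluble over $K$.
\end{theorem}

We assume (W1)--(W4) for the rest of this section.

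\subsection{The behavior of primes}
The prime $\pp$ ramifies in $K(s)$ and is inert in $K(c)$. So $L/K$ is biquadratic, and $L$ has a single prime over $\pp$. We denote this prime, and its restrictions, by $\pp$ as well. In $L_\pp$ the element $s-1$ is a uniformizer and $c$ is a $q$-th power. Let $\sigma\in\Gal(L/K)$ be the involution that inverts both $s$ and $c$, and let $F$ be its fixed field. The curve $E$ is defined over $F$.

\begin{lemma}\label{le:primes}
Let $w\neq\pp$ be a prime of $L$.
\begin{enumerate}[(a)]
\item If $w$ lies over $s=0$, $1$ or $\infty$, then $c\equiv\beta^{\pm1}$ at $w$. In particular, $c$ is a $q$-th power at $w$.
\item If $w$ does not lie over $B$, then $c$ is a unit at $w$.
\item If $\sigma w=w$, then $j(j-1728)$ is a unit at $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w$ is a pole of $\rho$, then $\ord_wh'=\ord_w\rho-\ord_wh>0$ by (W3). Otherwise $h'$ is regular at $w$ unless $h$ vanishes there, and $h'$ vanishes at $w$ if $h$ takes the value $1$ or $\infty$. This proves (a) and (b).

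Suppose that $\sigma w=w$. An element that is inverted by $\sigma$, and whose value at $w$ lies in $k\cup\{\infty\}$, must have value $\pm1$. If $j(j-1728)$ is not a unit at $w$, this applies to $s$, and our choice of $j$ forces $s\equiv1$. By (a) it then applies to $c$, which contradicts $\beta\ne\pm1$.
\end{proof}

Let $L^1=\{d\in L^\times: d\,\sigma(d)=1\}$. This group contains $c$ and the $f_i$. For $d\in L^1$ and $0\le i<q$, put
\[
\chi=\chi_{dc^i},\qquad\Omega=\psi_i\chi,\qquad T=T_qE\otimes\Lambda(\Omega),\qquad T^*=T_qE\otimes\Lambda(\Omega^{-1}).
\]
Then $V=T/\lambda T$ is $V_i$, whatever $d$ is. We write $V^*=T^*/\lambda T^*$. The Weil pairing identifies $T^*$ with $\Hom_\Lambda(T,\Lambda(1))$.

Conjugation by $\sigma$ inverts $\psi_i$ and $\chi$. It therefore gives $\Lambda$-linear isomorphisms, also denoted $\sigma$, from the cohomology of $T$ and $V$ to that of $T^*$ and $V^*$. They carry localization at $w$ to localization at $\sigma w$. As an id\`ele class character, $\Omega$ is trivial on $\A_F^\times$. This follows from the projection formula for norm residue symbols, because $f_i$ and $dc^i$ have norm $1$.

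\subsection{Local conditions}
Let $w$ be a prime of $L$, with inertia group $I_w$. An elliptic curve over a local field has finite $q$-power torsion, so $T\otimes\Q_q$ and $T^*\otimes\Q_q$ have no $G_{L_w}$-invariants. Local duality and the Euler characteristic formula then give $H^1(L_w,T\otimes\Q_q)=0$. Consequently
\begin{equation}\label{eq:local}
H^1(L_w,T)\cong H^0(L_w,T\otimes\Q_q/\Z_q),
\end{equation}
and this group is finite. Let $\calH_w$ be its image in $H^1(L_w,V)$, and define $\calH_w^*\subset H^1(L_w,V^*)$ in the same way. The \emph{Selmer group} is the finite-dimensional $\F$-vector space
\[
\Sel_i(d)=\{b\in H^1(L,V_i): b_w\in\calH_w\text{ for all }w\}.
\]
The classes in $\sigma\Sel_i(d)$ satisfy the conditions $\calH_w^*$.

\begin{lemma}\label{le:local}
The groups $\calH_w$ have the following properties.
\begin{enumerate}[(a)]
\item $\calH_w$ and $\calH_w^*$ are orthogonal under the local Tate pairing.
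\item If $T$ is unramified at $w$, then every class in $H^1(L_w,T)$ is unramified, and $\calH_w=H^1_\ur(L_w,V)$.
\item If $w$ does not lie over $B$ and $\chi$ is ramified at $w$, then $\calH_w\cap H^1_\ur(L_w,V)=0$.
\item If $w$ lies over $0$, $1$ or $\infty$, then $\bar\chi\varepsilon\in\calH_w$ for every $\varepsilon\in V$.
\item If $w$ does not lie over $B$ and $\psi_i(\mathrm{Frob}_w)\neq1$, then $H^1(L_w,V)=0$.
\item If $j$ is regular at $w$, or if $\chi$ is non-trivial on $G_{L_w}$, then $q^4$ kills the image of $H^1(L_w,T)$ in $H^1(I_w,T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The cup product of the finite groups $H^1(L_w,T)$ and $H^1(L_w,T^*)$ takes values in the torsion-free group $H^2(L_w,\Lambda(1))=\Lambda$.

(b) The group $H^1(I_w,T)=\Hom(I_w,T)$ is torsion-free. So $H^1(L_w,T)=T/(\mathrm{Frob}_w-1)T$, which maps onto $V/(\mathrm{Frob}_w-1)V$.

(c) and (d) Let $\varepsilon\in V$ be fixed by $G_{L_w}$, and let $\tilde\varepsilon\in T$ be a lift. Under \eqref{eq:local}, the element $\lambda^{-1}\tilde\varepsilon$ corresponds to the cocycle $g\mapsto(g\tilde\varepsilon-\tilde\varepsilon)/\lambda$. In case (c), some element of $I_w$ acts on $T$ as $\zeta_q$, so every class has this form. Its reduction restricts to $\bar\chi\varepsilon$ on $I_w$, which is non-zero unless $\varepsilon=0$. In case (d), $\psi_i$ is locally trivial and $E[q^2]$ is rational. So every $\varepsilon$ is fixed, and the reduction is $\bar\chi\varepsilon$ on all of $G_{L_w}$.

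(e) Since $m\nmid|\SL_2(\F_q)|$, Frobenius has no eigenvalue $1$ on $V$ or $V^*$. Apply duality and the Euler characteristic formula.

(f) If $j$ is regular at $w$, then $I_w$ acts on $T$ through a finite group of order dividing $24qm$. Every torsion class in $H^1(I_w,T)$ is inflated from this group, so it is killed by $q^4$. If $j$ has a pole, then $T$ is an extension of $\Lambda(\Omega)$ by $\Lambda(\Omega)(1)$. Choose $g\in G_{L_w}$ with $\chi(g)\ne1$ and $\psi_i(g)=1$. As $\mu_{q^2}\subset k$, the element $g-1$ acts on both pieces as $\lambda$ times a unit. So $\lambda^2$ kills the group \eqref{eq:local}.
\end{proof}

\begin{definition}
An element $d\in L^1$ is \emph{admissible} if it is a $q$-th power at $\pp$ and, at every pole $w\ne\pp$ of $j$, none of the elements $dc^i$ is a $q$-th power.
\end{definition}

If $d$ is admissible, then $\Omega$ is trivial on $G_{L_\pp}$ for every $i$.

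\subsection{The analytic input}
We use the following case of the Gross--Zagier--Zhang formula, which Qiu proved in every characteristic.

\begin{theorem}[Qiu \cite{Qiu}]\label{thm:qiu}
Let $L/F$ be a separable quadratic extension of global function fields, let $E/F$ be an elliptic curve, and let $\Omega$ be a character of finite order of $\A_L^\times/L^\times\A_F^\times$. Let $\pp$ be a prime of $F$ that does not split in $L$. Suppose that $E$ has split multiplicative reduction at $\pp$, that $\Omega$ is trivial on $L_\pp^\times$, and that $E$ has good reduction at all other non-split primes. Then the twisted $L$-function $\calL(E/L,\Omega,z)$ vanishes at $z=1$. If this zero is simple, then the $\Omega$-component of $E(L^{\mathrm{ab}})\otimes{\mathbb C}$ is non-zero.
\end{theorem}

Here is the translation from \cite[\S1.2]{Qiu}. The theorem of Tunnell and Saito \cite{Tunnell,Saito} attaches to $(E,\Omega)$ a quaternion algebra at each prime of $F$, namely the one on which the local toric period is non-zero. This algebra is split at split primes and at primes of good reduction. It is the division algebra at $\pp$, because the Steinberg representation corresponds to the trivial one. Exactly one algebra is ramified, so the sign of the functional equation is $-1$. The associated modular curve is Drinfeld's curve with $\pp$ as its infinite place, and it parametrizes $E$ \cite{Drinfeld}. For suitable test vectors, \cite[Theorem~1.2.1]{Qiu} expresses the height pairing of the $\Omega$- and $\Omega^{-1}$-components of CM points as a non-zero multiple of $\calL'(E/L,\Omega,1)$.

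By Lemma~\ref{le:primes}(c), the theorem applies whenever $d$ is admissible.

Let $X$ be the smooth projective curve with function field $L$. Let $U\subset X$ be the complement of the primes over $B$ and the primes where $\chi$ ramifies. A bar denotes base change from the constant field of $L$ to $\Fbar$. Let $H_!(T)$ be the image of $H^1_c(\overline U,T)\otimes\Q_q$ in $H^1(\overline U,T)\otimes\Q_q$, and let $\Phi$ denote Frobenius. By Grothendieck's formula, the order of $\calL(E/L,\Omega,z)$ at $z=1$ is the algebraic multiplicity of the eigenvalue $1$ of $\Phi$ on $H_!(T)$. Conventions do not matter here, because $\Omega$ and $\Omega^{-1}$ are conjugate under $\sigma$ and have the same $L$-function.

\begin{corollary}\label{cor:nonzero}
If $d$ is admissible, then $H_!(T)^\Phi\neq0$, the $\Lambda$-module $H^1(U,T)$ has positive rank, and $\Sel_i(d)\ne0$.
\end{corollary}
\begin{proof}
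The first claim holds because the $L$-function vanishes. The map $H^1(U,T)\to H^1(\overline U,T)^\Phi$ is onto, which gives the second. Finally, $H^1(U,T)$ is finitely generated, and $H^1(U,T)/\lambda$ embeds in $\Sel_i(d)$.
\end{proof}

\subsection{Choosing the twist}
Call a prime $w$ of $L$ \emph{silent} if it does not lie over $B$ and $\psi_i(\mathrm{Frob}_w)\neq1$ for all $i$. The set of silent primes is stable under $\sigma$. By Lemma~\ref{le:local}(e), silent primes impose no condition on any of our Selmer groups.

\begin{lemma}\label{le:approx}
Let $S$ be a finite $\sigma$-stable set of primes of $L$ containing those over $B$. Choose one prime $w$ from each pair $w\neq\sigma w$ in $S$, and an element $d_w\in L_w^\times$. Then there is $d\in L^1$ such that
\begin{itemize}
\item $d/d_w$ is a $q$-th power at each chosen prime $w$;
\item $d$ is a $q$-th power at each prime of $S$ fixed by $\sigma$;
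\item outside $S$, the character $\chi_d$ ramifies only at silent primes.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathbf d$ be the id\`ele with components $d_w$ at the chosen primes and $1$ elsewhere. The finite group
\[
\A_L^\times\Big/L^\times\A_L^{\times q}\prod_{w\notin S}\OO_w^\times
\]
is the Galois group of a $q$-extension of $L$. This extension is linearly disjoint from the field cut out by the $\psi_i$. By (W4) and Chebotarev's theorem, the class of $\mathbf d$ is the class of a uniformizer at some silent prime $w_0\notin S$. Hence there is $y\in L^\times$ that agrees with $\mathbf d$ on $S$ up to local $q$-th powers and has order divisible by $q$ outside $S\cup\{w_0\}$. Take $d=y/\sigma(y)$.
\end{proof}

Write $a_i=\alpha_i(s)\in H^1(L,V_i)$. This class is ramified at $\pp$, because $s-1$ is a uniformizer there. In particular $a_i\ne0$.

\begin{lemma}\label{le:start}
There is an admissible $d$ such that $a_i\in\Sel_i(d)$ for all $i$.
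\end{lemma}
\begin{proof}
Let $S$ be the set of primes over $B$. For $w\in S$, put $t_w=s$ if $w$ lies over $0$ or $\infty$, put $t_w=s-1$ if $w$ lies over $1$, and put $t_w=1$ otherwise. By Lemma~\ref{le:alpha}, each $a_i$ vanishes at $w$ if $t_w$ is a $q$-th power at $w$.

Apply Lemma~\ref{le:approx} with the following choices. If $t_w$ is not a $q$-th power at $w$, take $d_w=t_w$. Otherwise take $d_w$ outside the subgroup generated by $c$ in $L_w^\times/L_w^{\times q}$, a group of order $q^2$. At $\sigma w$ we have $\sigma(t_w)\equiv t_{\sigma w}^{\pm1}$ modulo $q$-th powers, since $\sigma(s-1)=-(s-1)/s$ and $-1\in k^{\times q}$. Also $\sigma(d)=d^{-1}$ and $\sigma(c)=c^{-1}$. Using Lemma~\ref{le:primes}(a), we see that at every $w\in S$ with $w\ne\sigma w$ one of the following holds for all $i$:
\begin{itemize}
\item $\chi_{dc^i}=\chi_{t_w}^{\pm1}\ne1$ on $G_{L_w}$;
\item $\chi_{dc^i}\neq1$ on $G_{L_w}$, and $a_i$ vanishes at $w$.
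\end{itemize}
By Lemma~\ref{le:primes}(c), $d$ is admissible. By Lemma~\ref{le:local}(d), $a_i$ satisfies the local condition at these primes.

At $\pp$ the character $\Omega$ is trivial, and $a_i$ is a multiple of the Kummer class of the image of $s-1$ under the Tate uniformization. Kummer classes lift to $H^1(L_\pp,T_qE)$, so the condition at $\pp$ holds. At the remaining primes of $S$ the class $a_i$ vanishes. Outside $S$, the class $a_i$ is unramified and $c$ is a unit. So each prime outside $S$ is silent or is covered by Lemma~\ref{le:local}(b).
\end{proof}

\begin{lemma}\label{le:reduce}
Let $d$ be admissible, fix $i$, and let $W\subset\Sel_i(d)$ be a subspace of codimension $2$. Then there is an admissible $d'$ with $\Sel_i(d')=W$ and $\Sel_{i'}(d')=\Sel_{i'}(d)$ for all $i'\neq i$.
\end{lemma}
\begin{proof}
Write $\Sel=\Sel_i(d)$, and let $N$ be the kernel of $G_L\to\Gamma$. Both $V$ and $V^*$ are irreducible $\F_q[\Gamma]$-modules with endomorphism ring $\F$. They are not isomorphic, because $-1$ is not a power of $q$ modulo $m$. A central element of $\Gamma$ acts on them without fixed vectors, so $H^1(\Gamma,V)=H^1(\Gamma,V^*)=0$. It follows that the evaluation map
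\[
N\longrightarrow\Hom_\F(\Sel,V)\times\Hom_\F(\sigma\Sel,V^*)
\]
is onto. Indeed, its image is a submodule of a semisimple module. If the image were proper, some non-zero class in $\Sel$ or $\sigma\Sel$ would vanish on $N$.

Choose $\gamma\in G_L$ that acts on $E[q]$ as a non-trivial unipotent element, with $\psi_i(\gamma)=1$ and $\psi_{i'}(\gamma)\neq1$ for $i'\ne i$. Then $V/(\gamma-1)V$ and $V^*/(\gamma-1)V^*$ are one-dimensional. After multiplying $\gamma$ by an element of $N$, we may assume that the map
\[
\Sel\longrightarrow V/(\gamma-1)V\oplus V^*/(\gamma-1)V^*,\qquad b\mapsto\bigl(b(\gamma),(\sigma b)(\gamma)\bigr),
\]
is onto with kernel $W$.

Let $S$ consist of the primes over $B$ and the zeros and poles of $d$. By Chebotarev's theorem there is a prime $w\notin S$ with Frobenius $\gamma$ in the finite extension cut out by $\Gamma$ and all these classes. We have $\sigma w\ne w$, since $\sigma$ inverts $\psi_{i'}$ and $m$ is odd. Thus localization
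\begin{equation}\label{eq:loc}
\Sel\longrightarrow H^1_\ur(L_w,V)\oplus H^1_\ur(L_{\sigma w},V)
\end{equation}
is onto with kernel $W$. Applying $\sigma$, we see that $\sigma\Sel$ maps onto $H^1_\ur(L_w,V^*)\oplus H^1_\ur(L_{\sigma w},V^*)$.

Lemma~\ref{le:approx} gives $\eta\in L^1$ that is a $q$-th power at all primes of $S$, such that $\chi_\eta$ ramifies at $w$ and $\sigma w$ and otherwise only at silent primes. Then $d'=d\eta$ is admissible. By Lemma~\ref{le:local}(b) and (e), replacing $d$ by $d'$ changes no local condition except those for the index $i$ at $w$ and $\sigma w$. So the other Selmer groups are unchanged, and $W\subset\Sel_i(d')$.

Conversely, let $b\in\Sel_i(d')$. The reciprocity law and Lemma~\ref{le:local}(a) give
\[
\langle b,b^*\rangle_w+\langle b,b^*\rangle_{\sigma w}=0\qquad\text{for all } b^*\in\sigma\Sel.
\]
So at $w$ and at $\sigma w$ the class $b$ is orthogonal to all unramified classes, and hence is unramified. By Lemma~\ref{le:local}(c) it vanishes at both primes. Therefore $b$ lies in $\Sel$ and in the kernel of \eqref{eq:loc}.
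\end{proof}

\begin{proposition}\label{prop:one}
There is an admissible $d$ such that $\Sel_i(d)=\F a_i$ for all $i$.
\end{proposition}
\begin{proof}
Start with the element $d$ of Lemma~\ref{le:start}. If some $\Sel_i(d)$ had even dimension, then Lemma~\ref{le:reduce} would reduce it to zero, contrary to Corollary~\ref{cor:nonzero}. So all the dimensions are odd. Now apply Lemma~\ref{le:reduce} repeatedly for each $i$ in turn, always choosing $W$ to contain $a_i$.
\end{proof}

\subsection{From Selmer classes to points}
Fix $d$ as in Proposition~\ref{prop:one}, and fix $i$. The module $H^1(U,T)$ has positive rank, and its reduction modulo $\lambda$ embeds in $\F a_i$. So it is free of rank one, with a generator $\xi$ that reduces to $a_i$. Put $\xi^*=\sigma\xi$. By Corollary~\ref{cor:nonzero} and its proof, $\xi$ spans $H_!(T)^\Phi$. Likewise $\xi^*$ spans $H_!(T^*)^\Phi$.

\begin{proposition}\label{prop:simple}
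The function $\calL(E/L,\Omega,z)$ has a simple zero at $z=1$.
\end{proposition}
\begin{proof}
The eigenspace $H_!(T)^\Phi$ is a line. So if the zero is not simple, then $\xi\in(\Phi-1)H_!(T)$. The cup product between $H_!(T)$ and $H_!(T^*)$ is $\Phi$-invariant, so this would give $\langle\xi,\xi^*\rangle=0$. We show that $\langle\xi,\xi^*\rangle\ne0$.

Let $n=2q^7$, which is the order at $\pp$ of the Tate parameter over $L_\pp$. Represent $\xi$ and $\xi^*$ by cocycles. For each $x\in\overline X\setminus\overline U$ we choose $y_x\in T$ such that
\[
n\,\xi(g)=(g-1)y_x\qquad\text{for all } g\in I_x .
\]
If $x$ does not lie over $\pp$, then admissibility and Lemma~\ref{le:local}(f) allow us to take $y_x\in q^3T$.

Suppose that $x$ lies over $\pp$. Then $\Omega$ is trivial on $I_x$, and both the action of $I_x$ and the cocycles factor through its maximal pro-$q$ quotient. Let $\gamma$ be a generator of that quotient. There is a basis $\omega_1,\omega_2$ of $T_qE$ with
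\[
\gamma\omega_1=\omega_1,\qquad\gamma\omega_2=\omega_2+n\omega_1 .
\]
The restrictions of $\xi$ and $\xi^*$ to $I_x$ are torsion classes. Hence $\xi(\gamma)=u\omega_1$ and $\xi^*(\gamma)=u^*\omega_1$ with $u,u^*\in\Lambda$. Both $u$ and $u^*$ are units, because $a_i$ and $\sigma a_i$ are ramified at $\pp$. We take $y_x=u\omega_2$.

The cocycle $n\xi$, together with the local trivializations $y_x$, defines a class $\tilde\xi\in H^1_c(\overline U,T)$ lifting $n\xi$. Therefore
\[
n\langle\xi,\xi^*\rangle=\tilde\xi\cup\xi^*\in H^2_c(\overline U,\Lambda(1))=\Lambda .
\]
Modulo $q^3$ the cocycle $n\xi$ vanishes. So, up to sign, $\tilde\xi \bmod q^3$ is the image of $(y_x)_x$ under the boundary map $\bigoplus_xH^0(I_x,T/q^3)\to H^1_c(\overline U,T/q^3)$. Cup products are compatible with boundary maps, and hence
\[
n\langle\xi,\xi^*\rangle\equiv\pm\sum_{x\mid\pp}y_x\cup\xi^*_{|I_x}\pmod{q^3}.
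\]
Here each term lies in $H^1(I_x,(\Lambda/q^3)(1))=\Lambda/q^3$. Its value on $\gamma$ is $uu^*$ times the Weil pairing of $\omega_2$ and $\omega_1$, so it is a unit.

This term depends only on the classes of $\xi$ and $\xi^*$ on $I_x$. Indeed, other choices change $y_x$ by an element of $\Lambda\omega_1+nT$, which pairs to zero with $\xi^*_{|I_x}$ modulo $q^3$. Frobenius fixes $\xi$ and $\xi^*$ and permutes the points over $\pp$ transitively, so all the terms are equal. Their number divides twice the degree of $\pp$ in $K$. By (W1) it is not divisible by $q^3$. So the sum is non-zero in $\Lambda/q^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
We keep $d$ and $i$ as above. The field $M=M_i$ of Definition~\ref{def:soluble} is the extension of $L$ cut out by $\Omega$. By Proposition~\ref{prop:simple} and Theorem~\ref{thm:qiu}, the character $\Omega$ occurs in the rational representation $E(M)\otimes\Q$, and hence so do its Galois conjugates. Thus $E(M)\otimes\Lambda(\Omega)$ has a $\Gal(M/L)$-invariant element of infinite order. Consider the Kummer sequence
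\[
0\longrightarrow E(M)\otimes\Lambda\longrightarrow H^1(M,T)\longrightarrow T_qH^1(M,E)\otimes\Lambda .
\]
The corestriction of the class of our element lies in $H^1(U,T)=\Lambda\xi$, by Lemma~\ref{le:local}(b). Restricting back to $M$, we find that a non-zero multiple of $\xi_{|M}$ comes from $E(M)\otimes\Lambda$. The last term of the sequence is torsion-free, so $\xi_{|M}$ itself comes from $E(M)\otimes\Lambda$. Reducing modulo $\lambda$ shows that $a_i$ restricts into $\delta(E(M))\otimes\F$. The same $d$ serves for every $i$, so $(\rho,h)$ is soluble.
\end{proof}

\section{Defining integral closures of valuation rings}\label{sec:val}

Until the proof of Theorem~\ref{thm:val}, let $\bK$ be any algebraic extension of $\F_p(t)$ that contains $k$. Fix $\pi\in\bK^\times$ and write $\Delta=\Delta_\bK(\pi)$. To meet the hypotheses of Theorem~\ref{thm:soluble}, we need perturbations that are harmless on $\Delta$. Put
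\[
r(y)=\frac{y^q-\pi}{y^q-\beta\pi},\qquad
Y_\pi(\bK)=\{r(y_1)/r(y_2): y_1,y_2\in\bK,\ y_1^q,y_2^q\notin\{\pi,\beta\pi\}\}.
\]

\begin{lemma}\label{le:Y}
The elements of $Y_\pi(\bK)$ are units at every place where $\pi$ is not a $q$-th power. If $K$ is a global subfield containing $k$ and $\pi$, and $\pi$ is a $q$-th power at each prime in a finite set $S$, then $Y_\pi(K)$ is dense in $\prod_{w\in S}K_w$.
\end{lemma}
\begin{proof}
If $\pi$ is not a $q$-th power at $v$, then neither is $\beta\pi$. So the numerator and the denominator of $r(y)$ both have value $\min(v(y^q),v(\pi))$. If $\pi$ is a $q$-th power at $w$, then $r$ has a simple zero in $K_w$ and takes all sufficiently small values. So every element of $K_w^\times$ is a quotient of two values of $r$. Now apply weak approximation to $y_1$ and $y_2$.
\end{proof}

Let $N_\pi$ be the set of $x\in\bK$ for which there are $\gamma_1,\gamma_2\in Y_\pi(\bK)$ such that the pair
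\[
(\rho,h)=(\pi^2+\gamma_1,\ \pi+\gamma_2+x)
\]
is soluble over $\bK$.

\begin{proposition}\label{prop:N}
If $x\in N_\pi$, then $v(x)<0$ for all $v\in\Delta$. If $v(x)<2v(\pi)$ for all $v\in\Delta$, then $x\in N_\pi$.
\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{le:Y} and Proposition~\ref{prop:obstruction}.

For the second, Lemma~\ref{le:compact} gives a global subfield $K$, containing $k$, $\pi$ and $x$, such that the inequality holds on $\Delta_K(\pi)$. We choose auxiliary primes of $K$, all distinct, at which $\pi$ is a $q$-th power.

The constant extension of degree $q^2$ is not contained in $K(\sqrt[q]\pi)$. By Chebotarev's theorem there is such a prime $\pp$ whose degree is not divisible by $q^2$. In the quadratic extension of its residue field, choose $\theta$ of norm $1$ with $\theta^{2q}\neq1$. This is possible because $|k|>2q$. Then $\theta^q$ does not lie in the residue field.

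The $\Gamma$-cover of $A$ is defined over $k$ and is geometrically connected. So, over every sufficiently large finite field containing $k$, each conjugacy class $C$ of $\Gamma$ is the Frobenius class of some point $s_C\neq-1$ of $A$. For each $C$, choose an auxiliary prime $\rr_C$ and such a point $s_C$ over its residue field.

By Lemma~\ref{le:Y} we can choose $\gamma_1\in Y_\pi(K)$ so that $\rho$ has a simple pole at $\pp$ and vanishes at each $\rr_C$. We can then choose $\gamma_2\in Y_\pi(K)$ so that
\begin{itemize}
\item $\ord_\pp(h-1)=1$, and $h'$ reduces at $\pp$ to the non-zero element $\theta^q+\theta^{-q}-\beta-\beta^{-1}$;
\item $h\equiv s_C+s_C^{-1}-1$ at each $\rr_C$;
\item $\ord h<\ord\rho$ at each pole of $\rho$, other than $\pp$, where $\pi$ is a $q$-th power.
\end{itemize}

Conditions (W1) and (W2) hold by construction. Consider a pole of $\rho$ at which $\pi$ is not a $q$-th power. There $\gamma_1$ and $\gamma_2$ are units, so the prime lies in $\Delta_K(\pi)$, and $\ord h=\ord x<2\ord\pi=\ord\rho$. This gives (W3).

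At $\rr_C$ the function $h$ is a unit and $h'$ vanishes. So both equations \eqref{eq:sc} have distinct roots in the residue field, and $\rr_C$ splits completely in $K(s,c)$. At one of its factors $s\equiv s_C$, and this factor has Frobenius class $C$. A subgroup of a finite group that meets every conjugacy class is the whole group, so (W4) holds. By Theorem~\ref{thm:soluble} the pair is soluble over $K$, and hence over $\bK$.
\end{proof}

\begin{theorem}\label{thm:J}
One existential formula, with coefficients in $k$ and parameter $\pi$, defines the set
\[
J_\pi=\{z\in\bK: v(\pi z^q)\geq0\text{ for all }v\in\Delta_\bK(\pi)\}
\]
for every algebraic extension $\bK$ of $k(t)$ and every $\pi\in\bK^\times$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:existential}, the sets $N_\pi$ and
\[
P_\pi=\{y^q(1+x^{-1}): y\in\bK^\times,\ x\in N_\pi\setminus\{0,-1\}\},\qquad D_\pi=\{z: 1+\pi z^q\in P_\pi\}
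\]
are uniformly existentially definable.

We claim that $P_\pi$ consists of the non-zero elements that are $q$-th powers at all places of $\Delta$. One inclusion follows from the first part of Proposition~\ref{prop:N}. For the other, let $b\neq0$ be a $q$-th power at all places of $\Delta$. The inverse limit argument of Lemma~\ref{le:compact} gives a global subfield $K$ in which $b$ is a $q$-th power at all primes of $\Delta_K(\pi)$. By weak approximation there is $y\in K^\times$ such that $b/y^q\neq1$ is as close to $1$ as we like at these primes. The second part of Proposition~\ref{prop:N} then gives $b\in P_\pi$.

We now show that $J_\pi=D_\pi-D_\pi$. If $v\in\Delta$ and $v(\pi z^q)<0$, then $1+\pi z^q$ is $\pi$ times a $q$-th power at $v$. Hence $D_\pi$ is contained in the additive group $J_\pi$.

Conversely, let $z\in J_\pi$. By Lemma~\ref{le:compact}, there is a global subfield $K$ containing $k$, $\pi$ and $z$ such that $\ord_w(\pi z^q)\geq0$ for all $w\in\Delta_K(\pi)$. If the inequality is strict at $w$, put $\tau_w=0$. Otherwise let $b$ be the residue of $\pi z^q$, and let $\tau_w\in K_w$ lift an element satisfying \eqref{eq:weil}. Choose $z_1\in K$ close to $\tau_wz$ at each such $w$, with $1+\pi z_1^q$ and $1+\pi(z_1+z)^q$ non-zero. Then $z_1$ and $z_1+z$ both lie in $D_\pi$.
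\end{proof}

\begin{lemma}\label{le:detect}
Let $v\in\Delta$ and $x_0,x_1,x_2\in\bK$, and suppose that $v(x_0)<\min(v(x_1),v(x_2))$. Then there is $z\in\bK$ such that $zx_1,zx_2\in J_\pi$ and $zx_0\notin J_\pi$.
\end{lemma}
\begin{proof}
Work in a global subfield containing $\pi$ and the $x_i$. Let $w$ be the prime below $v$, and put $n=\lceil-\ord_w(\pi)/q\rceil$. Choose $z$ with $\ord_w(zx_0)=n-1$ and with large order at the other poles of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
A definition over $\bK k$ can be rewritten over $\bK$ using a basis, and an existential definition remains existential. So we may assume that $k\subset K$.

Let $K'/K$ be a finite Galois subextension in which the ramification degree of $\pp$ has the largest possible order at $q$. Normalize the places $v$ of $\bK$ over $\pp$ by $v(K'^\times)=\Z$. Since $\bK/K$ is Galois, none of their value groups contains $1/q$. For large $n$, the Riemann--Roch theorem gives $\pi\in K'$ with a pole of order $qn+1$ at each prime over $\pp$ and no other poles. Then $\Delta_\bK(\pi)$ is the set of places over $\pp$, and
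\[
J_\pi=\{z: v(z)\ge n+1/q\text{ for all }v\mid\pp\}.
\]
By Lemma~\ref{le:detect}, $\OO_{\pp,\bK}=\{x: xJ_\pi\subset J_\pi\}$. This is a first-order definition.

If the ramification degree is finite, choose $K'$ so that it is attained there. The value groups are then $\Z$. Hence $J_\pi=y^{n+1}\OO_{\pp,\bK}$ for any $y\in K'$ of order $1$ at every prime over $\pp$, and the definition is existential.
\end{proof}

\section{Defining rings of integral functions}\label{sec:integral}

From now on $\bK$ is weakly $\calQ$-bounded. \emph{Uniformly definable} means definable by a formula without parameters that depends only on $p$ and $\calQ$. Write
\[
(x_1,x_2)\mid x_0\quad\text{if}\quad v(x_0)\geq\min(v(x_1),v(x_2))\text{ for every place $v$ of }\bK .
\]

\begin{proposition}\label{prop:div}
The relation $(x_1,x_2)\mid x_0$ is uniformly definable.
\end{proposition}
\begin{proof}
For $q\in\calQ$, let $k_q$ be the finite field chosen in Section~\ref{ssec:data}. We claim that $(x_1,x_2)\mid x_0$ if and only if, for every $q\in\calQ$, the field $\bK k_q$ satisfies
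\begin{equation}\label{eq:div}
\forall\pi\neq0\ \ \forall z\ \ \bigl(zx_1\in J_\pi\wedge zx_2\in J_\pi\ \rightarrow\ zx_0\in J_\pi\bigr).
\end{equation}
The relation clearly implies \eqref{eq:div}. If the relation fails, then it fails at all places over some prime of $\F_p(t,x_0,x_1,x_2)$. One of these places is weakly $q$-bounded for some $q\in\calQ$. By Lemmas~\ref{le:pi} and~\ref{le:detect}, \eqref{eq:div} fails for this $q$.

By Theorem~\ref{thm:J}, \eqref{eq:div} is a first-order condition on $\bK k_q$. That field is $\bK[X]/(g)$, where $g$ is any monic irreducible factor over $\bK$ of the minimal polynomial over $\F_p$ of a fixed generator of $k_q$. Quantifying over the coefficients of $g$ gives a formula over $\bK$ without parameters.
\end{proof}

\begin{theorem}\label{thm:integral}
The relation $x\in\OO_{\bK,u}$ is uniformly definable. In particular, so is the constant field $\OO_{\bK,0}$.
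\end{theorem}
\begin{proof}
The relation $(yu,1)\mid u$ says that $y$ has no zero at a pole of $u$. We have $x\in\OO_{\bK,u}$ exactly when every pole of $x$ is a pole of $u$. This is equivalent to
\[
\forall y\ \bigl((yu,1)\mid u\ \rightarrow\ (yx,1)\mid x\bigr).
\]
Indeed, if $x$ has a pole that is not a pole of $u$, then weak approximation in $\F_p(t,u,x)$ gives an element $y$ that vanishes there and is a unit at the poles of $u$.
\end{proof}

Every non-empty finite set $\mathcal S$ of primes of a global subfield is the set of poles of some $u$. So the theorem defines all rings of $\mathcal S$-integral functions in $\bK$.

\section{Defining polynomial rings, and undecidability}\label{sec:poly}

Write $(x)_0$ and $(x)_\infty$ for the divisors of zeros and poles of $x$. We compute them in any global subfield containing the finitely many elements under discussion. Inequalities between these divisors, and ratios of their degrees, do not depend on the subfield. By Proposition~\ref{prop:div}, the following conditions are uniformly definable:
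\begin{itemize}
\item $(x)_\infty\le(y)_\infty$, which means $(1,y)\mid x$;
\item $(x)_0\le(y)_0$ for non-zero $x,y$, which means $(1,y^{-1})\mid x^{-1}$;
\item $x$ and $y$ have no common zero, which means $(x,y)\mid1$.
\end{itemize}
For $y,g,b\in\bK$ with $b\neq0$, put
\[
\Sigma(y,g,b)=\{x\in\bK: (x)_\infty\le(y)_\infty,\ x\neq g,\ (g-x)_0\le(b)_0\}.
\]
Call $(y,g,b)$ a \emph{code} if $y$ is non-constant, $(y^2)_\infty\le(g)_\infty$, and $g-x$ and $g-x'$ have no common zero for distinct $x,x'\in\Sigma(y,g,b)$. The set of codes is uniformly definable, as is membership in $\Sigma(y,g,b)$.

\begin{theorem}\label{thm:finite}
As $(y,g,b)$ ranges over the codes, the sets $\Sigma(y,g,b)$ are exactly the finite subsets of $\bK$.
\end{theorem}
\begin{proof}
If $(x)_\infty\le(y)_\infty$ and $(y^2)_\infty\le(g)_\infty$, then $(g-x)_\infty=(g)_\infty$. So for a code, the divisors $(g-x)_0$ with $x\in\Sigma(y,g,b)$ all have degree $\deg(g)_\infty>0$. They have disjoint supports and are bounded by $(b)_0$. Hence there are at most $\deg(b)_0/\deg(g)_\infty$ of them.

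Conversely, let $x_1,\dots,x_n\in\bK$ be distinct. Choose a non-constant $y$ with $(x_i)_\infty\le(y)_\infty$ for all $i$, and with a pole at every zero of every difference $x_i-x_{i'}$, $i\ne i'$. Put
\[
g=y^{n+2},\qquad b=\prod_{i=1}^n(g-x_i).
\]
Each $g-x_i$ has pole divisor $(g)_\infty$, so $(b)_0=\sum_i(g-x_i)_0$. In particular, each $x_i$ lies in $\Sigma(y,g,b)$. The summands have disjoint supports, since a common zero of $g-x_i$ and $g-x_{i'}$ would be a zero of $x_i-x_{i'}$ and hence a pole of $g$.

Suppose that $\Sigma(y,g,b)$ contains a further element $x$. For each zero $v$ of $g-x$ there is an $i$ with $v(g-x_i)\ge v(g-x)$, and then $v(x-x_i)\geq v(g-x)$. Therefore
\[
(n+2)\deg(y)_\infty=\deg(g-x)_0\le\sum_{i=1}^n\deg(x-x_i)_0\le n\deg(y)_\infty ,
\]
which is impossible. So $\Sigma(y,g,b)=\{x_1,\dots,x_n\}$, and $(y,g,b)$ is a code.
\end{proof}

\begin{theorem}\label{thm:poly}
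The relation ``$u$ is non-constant and $x\in\F_p[u]$'' is uniformly definable. The first-order theories of $\bK$ and of $\OO_{\bK,u}$, for non-constant $u$, are undecidable in the language of rings without parameters.
\end{theorem}
\begin{proof}
Let $u$ be non-constant. We claim that $x\in\F_p[u]$ if and only if $x\in\OO_{\bK,u}$ and there is a finite set $\Sigma$ with
\[
x\in\Sigma\subset u\Sigma+\F_p .
\]
By Theorems~\ref{thm:integral} and~\ref{thm:finite}, this condition is uniformly definable.

If $x=\sum_{i=0}^nc_iu^i$, let $\Sigma$ consist of $0$ and the elements $\sum_{i\geq l}c_iu^{i-l}$ for $0\le l\le n$. Conversely, given $\Sigma$, there is a sequence $x=x_0,x_1,x_2,\dots$ in $\Sigma$ with $x_l\in ux_{l+1}+\F_p$. We have $x_l=x_{l'}$ for some $l<l'$, and then $(1-u^{l'-l})x_l\in\F_p[u]$. So $x_l$, and hence $x$, lies in $\F_p(u)$. Since $x$ is integral over $\F_p[u]$, it lies in $\F_p[u]$.

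Now $\F_p[u]\cong\F_p[t]$ for every non-constant $u$. A sentence therefore holds in $\F_p[t]$ if and only if, for some non-constant $u\in\bK$, its relativization to $\F_p[u]$ holds in $\bK$. The theory of $\F_p[t]$ is undecidable \cite{RR}, so the theory of $\bK$ is undecidable. Finally, $\OO_{\bK,u}$ interprets its fraction field $\bK$ without parameters, so its theory is undecidable as well.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
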